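# Loss of quasi-condensation in a lattice shallower than the chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-dimensional repulsive bosons, such as bilayer excitons, in a long-period lattice with many particles per site. For the continuum quantum Hamiltonian, we prove that barriers lower than the chemical potential $\mu$ suffice to make phase coherence decay exponentially. At weak coupling this happens once the barrier height exceeds $\mu-\mu_c$, to leading order, where $\mu_c$ is the critical chemical potential of the uniform gas. The critical phase-space density then grows at least linearly with the lattice depth, whereas a renormalisation of the effective mass gives only a quadratic increase.

---

A periodic potential is usually thought to destroy the coherence of a Bose gas in one of two ways. Barriers far above the chemical potential cut the gas into condensates linked by tunnelling, which unlock when their Josephson energy falls below the temperature [1]. Lower barriers leave the condensate connected but reduce its stiffness, an effect described by an effective mass and constrained by Leggett's bounds [2–4].

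Bilayer excitons have tested these pictures at high filling. Lagoin *et al.* [5] observed that a lattice of depth $V_0\approx\mu/4$ already destroys the quasi-condensate. They proposed that non-condensed excitons raise the barrier to an effective value $V_0^*$. The mass, and with it the critical phase-space density $D_c$, would then increase by the factor $(1-V_0^{*2}/2\mu^2)^{-1}$. Later work applied the effective-mass argument to moiré potentials [6] and reached insulating phases at low filling [7]. For disordered gases, the local density approximation suggests another criterion, the percolation of locally superfluid regions [8], which has been compared with Monte Carlo calculations [9].

To our knowledge, no published proof covers this regime. In the continuum, exponential decay has been obtained by comparison with the ideal gas [10–12]. This requires $\mu$ to lie below the one-particle spectrum, and so excludes filled wells. Other proofs concern tight-binding models with strong on-site terms or at high temperature [13–15].

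Here, we prove that a shallow lattice destroys the quasi-condensate, at any filling of the wells. We keep from Ref. [5] the idea that thermal particles strengthen the barriers. We show that they make a barrier opaque to phase coherence even when it lies below $\mu$. The strength of this effect is obtained at weak coupling, where it matches the accepted critical point of the uniform gas to leading order.

We set $\hbar=2m=k_B=1$ and $\beta=1/T$. Spinless bosons occupy a square $\Omega$ with hard walls, in the grand-canonical state of

$$H=\sum_a\big[-\nabla_a^2+V(x_a)-\mu\big]+\sum_{a<a'}w(x_a-x_{a'}).\tag{1}$$

The interaction is even, with $0\le w(z)\le C(1+|z|)^{-3}$, and $w(z)\ge w_0>0$ for $|z|\le\sqrt2\,b$. This includes the dipolar repulsion of excitons in quantum wells of finite thickness. We write $g=\int w$, which is twice the usual dimensionless coupling $\tilde g$ in the Born approximation.

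The plane is divided into square cells of side $L$, labelled by $i\in\mathbb Z^2$, and $|i-j|$ is the maximum norm. The well $W_i$ is the square of side $L-d$ centred in cell $i$, so the barriers have width $d$. The potential is bounded and non-negative, and **$V\ge V_0$ outside the wells**. Coherence is measured by $\gamma(x,y)=\langle a^\dagger(x)a(y)\rangle\ge0$. Our results are the following.

**(A) Any coupling.** *There is an energy $\mu_s>0$, depending only on $w$ and $T$, with the following property. Let $0\le\mu_b<\mu_s$, $\Delta=\mu_s-\mu_b$ and $\kappa=\Delta/(2\sqrt{\mu_s})$. If $\mu\le V_0+\mu_b$, $d\ge d_0$ and $\kappa d\ge 8\ln L+C_0$, then*

$$\int_{W_i}\!dx\int_{W_j}\!dy\;\gamma(x,y)\le C L^8\,e^{-\kappa d|i-j|/2}.\tag{2}$$

*The constants $d_0$, $C_0$ and $C$ depend only on $w$, $T$, $V_0$ and $\mu_b$. For whole cells, Eq. (2) holds with $|i-j|-1$ in place of $|i-j|$.*

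The zero-momentum occupation $|\Omega|^{-1}\iint\gamma$ is then bounded as $\Omega$ grows, so there is no quasi-condensate. When $d$ is a fixed fraction of a large period, even adjacent wells have exponentially small mutual coherence.

**(B) Weak coupling.** *Let $w=gw_1$, with $w_1$ and $T$ fixed, and set*

$$\Lambda=\ln(1/g),\qquad \mu_c=\frac{gT}{2\pi}\Lambda .\tag{3}$$

*For small $g$ one may take $\mu_s=\mu_c(1-4\ln\Lambda/\Lambda)$. Fix $\varepsilon\in(0,1)$ and the ratio $d/L$, and let $V_0\le T$. For small $g$ and every period $L\ge C\Lambda/\sqrt{\mu_c}$, coherence decays exponentially whenever*

$$V_0\ \ge\ \mu-(1-\varepsilon)\,\mu_c .\tag{4}$$

**(C) Critical density.** *In the setting of (B), let $V$ be periodic with mean $\bar V$. Let $D=4\pi\beta\langle N\rangle/|\Omega|$ be the mean phase-space density. In large samples, coherence decays exponentially at every fixed $D$ satisfying*

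$$D<\Lambda\Big[1-\varepsilon+\frac{V_0-\bar V}{\mu_c}\Big].\tag{5}$$

For comparison, the uniform gas is known from classical-field calculations to turn superfluid at $D_c=\ln(380/\tilde g)$ and $\mu=(\tilde gT/\pi)\ln(13.2/\tilde g)$ [16,17]. To leading order these values are $\Lambda$ and $\mu_c$. They are not used in the proofs. The period required in (B) exceeds the healing length $\mu_c^{-1/2}$ only by a logarithmic factor.

Our derivation uses Ginibre's path representation [18,19]. Let $p_\tau(z)=(4\pi\tau)^{-1}e^{-z^2/4\tau}$. Let $\nu^\tau_{xy}$ be the Wiener measure, of mass $p_\tau(x-y)$, on paths going from $x$ to $y$ in a time $\tau$. Times are read modulo $\beta$. A potential $P(x,t)$ gives a path the action $P(\omega)=\int P(\omega(t),t)\,dt$.

A family $\sigma$ of paths creates the potential $\Psi_\sigma(x,t)=\sum_y w(x-y)\ge0$, where $y$ runs over the points occupied by $\sigma$ at time $t$. We denote by $I(\sigma)$ the pair energy of these points, integrated over $t\in[0,\beta)$. Thus $I(\sigma\cup\omega)=I(\sigma)+I(\omega)+\Psi_\sigma(\omega)$. With the loop measure $\mathcal L=\sum_{k\ge1}k^{-1}\int dx\,\nu^{k\beta}_{xx}$, define

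$$Z[P]=\sum_{n\ge0}\frac1{n!}\int\mathcal L^{\otimes n}(d\eta)\,e^{-P(\eta)-I(\eta)}.\tag{6}$$

We only use potentials $P$ that are bounded below and infinite outside a bounded set. For these $Z[P]$ is finite, because $w\ge w_0$ near the origin. Let $P_0$ equal $V-\mu$ in $\Omega$ and $+\infty$ outside. The partition function is $Z=Z[P_0]$, and

$$\gamma(x,y)=\sum_{k\ge1}\int\nu^{k\beta}_{xy}(d\omega)\,R(\omega),\qquad R(\sigma)=e^{-P_0(\sigma)-I(\sigma)}\,\frac{Z[P_0+\Psi_\sigma]}{Z}.\tag{7}$$

We can now define $\mu_s$. It is any positive number for which, with some integer $K$ and $\tau_1=K\beta$,

$$\mathbb E\Big[e^{-\Phi(\omega)-I(\omega)}\,\frac{Z[P+\Psi_\omega]}{Z[P]}\Big]\le e^{-\mu_s\tau_1}\quad\text{whenever }\Phi\ge0\text{ and }P\le\Phi.\tag{8}$$

Here $\omega$ is a free Brownian path of duration $\tau_1$, with arbitrary initial point and time. The potentials $\Phi$ and $P$ may depend on time, which will let us absorb other paths into them.

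Such a number always exists. The ratio of partition functions is at most one, so $\mu_s=-\tau_1^{-1}\ln\mathbb E\,e^{-I(\omega)}$ satisfies Eq. (8), and it is positive for $K\ge2$. This choice retains only the self-repulsion of the path, as in the polymer limit of Ref. [20]. At weak coupling it gives half of $\mu_c$. The other half comes from the surrounding thermal loops.

Let us first establish the value of $\mu_s$ stated in (B). The difficulty is that $\Phi$ may expel the thermal loops. We will show that it cannot do so without absorbing $\omega$ itself.

Rescale lengths so that $\beta=1$, which leaves $g$ unchanged, and let $\omega$ start from the origin at time zero. Choose

$$K=\lfloor 1/(g\Lambda^3)\rfloor,\qquad K'=\lfloor K/\Lambda\rfloor,\qquad \vartheta=gK\Lambda\le\Lambda^{-2}.$$

Draw a loop configuration $\eta$ from the normalised measure in Eq. (6), independently of $\omega$. Set $\Theta=\Phi+\Psi_\eta$ and $X=I(\omega)+\Theta(\omega)$. The left side of Eq. (8) equals $1-\delta$, with $\delta=\mathbb E(1-e^{-X})$. It suffices to prove $\delta\ge K\mu_s$, so we may assume $\delta\le\vartheta$. Since $1-e^{-X}\ge Xe^{-X}$,

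$$\delta\ge \mathbb E\big[I(\omega)e^{-X}\big]+\mathbb E\big[\Psi_\eta(\omega)e^{-X}\big].\tag{9}$$

These are the exchange and direct terms. Below, $C$ denotes constants depending only on $w_1$ and $T$.

For the exchange term, the decay of $w$ gives $\int wp_k\ge(g/4\pi k)(1-Ck^{-1/2})$. Hence

$$\mathbb E\, I(\omega)=\sum_{k=1}^{K-1}(K-k)\int wp_k\ \ge\ \frac{gK}{4\pi}(\ln K-C).$$

Let $G=\sum_{k\le K}g/(4\pi k)\le Cg\Lambda$. By the Markov property, the second moment of $\sum_{k=1}^Kw(\omega(k))$ is at most $(\|w\|_\infty+2G)G$. Minkowski's inequality then gives $(\mathbb E\,I^2)^{1/2}\le C\vartheta$. By the Cauchy–Schwarz inequality, inserting $e^{-X}$ lowers the mean of $I$ by at most $C\vartheta\sqrt\delta\le CgK$. Therefore

$$\mathbb E\big[I(\omega)e^{-X}\big]\ge\frac{gK}{4\pi}(\ln K-C).\tag{10}$$

For the direct term, write $\Psi_\eta(\omega)=\sum_{\ell\in\eta}\Psi_\omega(\ell)$ and single out the loop $\ell$ in Eq. (6). This is the Georgii–Nguyen–Zessin identity [21]. We root $\ell$ at the point where it interacts with $\omega$, which cancels the factor $1/k$ in $\mathcal L$. Using $P\le\Phi$, we obtain

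$$\mathbb E\big[\Psi_\eta(\omega)e^{-X}\big]\ge\int_0^K\!dt\int\! dz\,w(z)\sum_{k\ge1}\frac{F(t,z,k)}{4\pi k},\qquad F=\mathbb E\,e^{-X-\Psi_\omega(\ell)-I(\ell)-\Theta(\ell)}.\tag{11}$$

Now $\ell$ is a Brownian loop of duration $k$ leaving $\omega(t)+z$ at time $t$, with a shape independent of $\omega$ and $\eta$. We keep only $4K'\le t\le K-K'$, $z^2\le K'$ and $k\le K'$. All terms in the exponent are non-negative, so

$$1-F\le\delta+\mathbb E\,\Psi_\omega(\ell)+\mathbb E\,I(\ell)+\mathbb E\big(1-e^{-\Theta(\ell)}\big).\tag{12}$$

For $0\le s\le k$ and integer $j$, the vector $\ell(t+s)-\omega(t+s+j)$ contains an independent Brownian increment of duration $|s+j|$. The mean of $w$ on it is at most $\min\{\|w\|_\infty,\,g/(4\pi|s+j|)\}$. Summing over $j$ and integrating over $s$ gives $\mathbb E\,\Psi_\omega(\ell)\le Cgk\Lambda\le C\vartheta$. Two points of $\ell$ separated by a time $j$ have relative distribution $p_{j(k-j)/k}$, which likewise gives $\mathbb E\,I(\ell)\le C\vartheta$.

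To bound the last term of Eq. (12), cut $\ell$ into halves of duration $h=k/2\le t/8$. As $\Theta$ has period one, the halves may be placed on $[t,t+h]$ and $[t-h,t]$. Because $p_h\le2p_k(0)$, the law of each half is at most twice that of a free path $\xi$. This path is run forwards or backwards from a point $\xi(t)$ with density $p_t(\cdot-z)$. Relative to the piece of $\omega$ on the same time interval, the two free paths have probability densities

$$\frac{p_t(\xi(t)-z)}{p_t(\xi(t))}\qquad\text{and}\qquad\frac{p_t(\xi(t)-z)}{p_{t-h}(\xi(t-h))}.$$

Gaussian integration, with $p_t^2=p_{t/2}/(8\pi t)$, gives their second moments under the law of $\omega$:

$$e^{z^2/2t}\qquad\text{and}\qquad\frac{(t-h)^2}{t(t-4h)}\,e^{z^2/(2t-8h)}.$$

Both are below 3, since $z^2\le t/4$ and $h\le t/8$. On any piece of $\omega$ we have $(1-e^{-\Theta})^2\le1-e^{-X}$. The Cauchy–Schwarz inequality therefore bounds the contribution of each half by $2\sqrt{3\delta}$.

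We conclude that $F\ge1-C/\Lambda$. The right side of Eq. (11) is then at least

$$(K-5K')\,g\Big(1-\frac C{\sqrt{K'}}\Big)\frac{\ln K'}{4\pi}\Big(1-\frac C\Lambda\Big)\ge\frac{gK}{4\pi}(\ln K'-C).$$

Adding Eq. (10) gives $\delta\ge(gK/4\pi)(2\Lambda-7\ln\Lambda-C)$. For small $g$ this exceeds $K\mu_s$, with $\mu_s$ as stated in (B).

We now return to arbitrary coupling and bound the weight of a path crossing a barrier. Adding the same non-negative constant to $V$ and $\mu$ preserves our assumptions, so we may take $\mu=V_0+\mu_b$. Then

$$V-\mu=(V-V_0)_+-\mu_b-U,\qquad 0\le U=(V_0-V)_+\le V_0\sum_i 1_{W_i}.\tag{13}$$

We call *leg* a path weighted without the attractive part $U$. Adding a leg from $x$ to $y$, of duration $\tau$, to a given family $\sigma$ multiplies the weight of that family by

$$\Gamma=e^{\mu_b\tau}\int\nu^\tau_{xy}(d\omega)\,e^{-\Phi(\omega)-I(\omega)}\,\frac{Z[P+\Psi_\omega]}{Z[P]}.$$

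Here $P=P_0+\Psi_\sigma$ and $\Phi=(V-V_0)_++\Psi_\sigma$, with $\Phi=+\infty$ outside $\Omega$. These potentials satisfy $\Phi\ge0$ and $P\le\Phi$. Uniformly in $\sigma$, we have

$$\Gamma\le e^{\mu_b\tau}p_\tau(x-y),\qquad\text{and}\qquad \Gamma\le\frac{e^{2\mu_s\tau_1}}{4\pi\tau_1}\,e^{-\Delta\tau}\quad\text{if }\tau\ge\tau_1.\tag{14}$$

The first bound drops all repulsive terms. For the second, divide the leg into steps of duration $\tau_1$ and a final piece of duration in $[\tau_1,2\tau_1)$. The final piece contributes at most $1/(4\pi\tau_1)$. Then integrate the steps, starting from the last. Earlier steps add the same non-negative potential to $\Phi$ and $P$, so Eq. (8) applies to each step.

We need these bounds summed over all durations with a given value modulo $\beta$. Let

$$r=|x-y|\ge d_0:=\max\{2/\sqrt{\mu_s},\,2\sqrt{\mu_s}\,\tau_1\},\qquad \tau_*=r/(2\sqrt{\mu_s}).$$

Then $\tau_1\le\tau_*\le r^2/4$. For $\tau\le\tau_*$ the first bound increases with $\tau$, so it is at most $e^{-\kappa r}/(4\pi\tau_*)$. There are at most $2\tau_*/\beta$ such terms. For $\tau>\tau_*$ the second bound gives a geometric series, and $\Delta\tau_*=\kappa r$. Thus

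$$\sum_{\text{windings}}\Gamma\le C_1e^{-\kappa r},\qquad C_1=T\,e^{2\mu_s\tau_1}(1+T/\Delta).\tag{15}$$

Suppose next that one end of the leg is integrated over a subset of a cell. The terms with $\tau<\tau_1$ then contribute at most $Ke^{\mu_s\tau_1}$, and the others at most $C_1L^2$. Together with Eq. (15), this gives

$$\int dx\sum_{\text{windings}}\Gamma\le C_2L^2e^{-\kappa r}.\tag{16}$$

Here $r\ge0$ is the distance from that subset to the other end, and $C_2$ is independent of $L\ge d_0$.

Equation (8) gives no decay inside the wells, which may be strongly degenerate. There we only need a bound on the occupation. Consider any static one-body potential $P\ge-E$ in place of $V-\mu$, with $E=V_0+\mu_s+T$. Tile the plane with squares of side $b$. Let $B$ be a square with the largest mean occupation $M$, and let $B'$ be the $3\times3$ block centred on it.

Set $\chi_1=\cos\theta$ and $\chi_2=\sin\theta$, where $\theta=(\pi/2)\min\{1,\mathrm{dist}(x,B)/b\}$. The isometry $\psi\mapsto\chi_1\psi\oplus\chi_2\psi$ splits the Gibbs state $\rho$ into two marginals $\rho_1$ and $\rho_2$ [22]. Their reduced density matrices are those of $\rho$, multiplied by $\chi_1$ or $\chi_2$ in every argument. The entropy $\mathcal S$ is subadditive, and $\rho$ minimises the free energy, so

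$$\langle H\rangle_\rho-\langle H\rangle_{\rho_2}\le T\mathcal S(\rho)-T\mathcal S(\rho_2)\le T\mathcal S(\rho_1).$$

We have $|\nabla\chi_1|^2+|\nabla\chi_2|^2\le(\pi/2b)^21_{B'}$. Also $w\ge0$, and $\chi_2$ vanishes on $B$. The left side is therefore at least

$$E_{\rm kin}(\rho_1)-9\Big(E+\frac{\pi^2}{4b^2}\Big)M+\frac{w_0}2M(M-1).$$

The state $\rho_1$ lives in $B'$. Comparison with the ideal gas in $B'$, with hard walls, gives

$$T\mathcal S(\rho_1)-E_{\rm kin}(\rho_1)\le T\sum_{k\ge1}\frac{9b^2}{4\pi\beta k^2}=\frac{3\pi}{8}b^2T^2.$$

Solving for $M$, we find that the mean occupation of every cell is at most

$$\bar N=\Big(\frac Lb+2\Big)^2\Big[1+\frac{18E+45/b^2+3b^2T^2}{w_0}\Big].\tag{17}$$

This estimate controls paths that begin and end in the same well. Fix $n$ distinct wells and attach one such path to each. Let $Q_n$ be the integral of $R(\sigma)$ over these $n$ paths, their end points, their initial times in $[0,\beta)$ and their durations. We claim that

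$$Q_n\le(e^2\beta^2L^2\bar N)^n.\tag{18}$$

To see this, let $A_k=\int_{W_{i_k}}a(x)\,dx$ and $Z_J=\mathrm{Tr}\exp\{-\beta[H-J\sum_k(A_k+A_k^\dagger)]\}$, with $J>0$. The Dyson series in $J$ converges, since $H$ is bounded below by a growing quadratic function of $N$. In the path representation, its terms join creation points to annihilation points in all possible ways, with non-negative weights. We keep only the term with one creation and one annihilation in each well, joined to each other. This gives $Z_J\ge J^{2n}Q_nZ$.

For an upper bound on $Z_J$, let $s=L\sqrt{\bar N}$ and $J=T/s$, and let $N_k$ count the particles in $W_{i_k}$. Then

$$A_k+A_k^\dagger\le s+A_k^\dagger A_k/s\le s+L^2N_k/s.$$

Hence $Z_J\le e^nZ'$, where $Z'$ is the partition function with the $n$ wells lowered by $T/\bar N\le T$. Equation (17) applies to the lowered potential. Convexity of $\ln Z$ then gives $\ln(Z'/Z)\le\sum_k\langle N_k\rangle'/\bar N\le n$. Thus $Z_J\le e^{2n}Z$, which proves Eq. (18). The important point is that each well costs only a power of its filling.

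We now assemble barriers and wells, in the spirit of Fisher's self-avoiding-walk bound for spin systems [23]. In Eq. (7), expand $e^{U(\omega)}$ as a sum over ordered times. We call these times *marks*. Each mark lies in a well and carries a factor $U\le V_0$. A path without marks is a single leg.

For a marked path, let $i_1$ be the well of the first mark. The first *stay* is the portion of the path from this mark to the last mark in $W_{i_1}$. The next mark, if there is one, lies in a new well $i_2$ and opens the second stay, and so on. This decomposes the path uniquely into $n$ stays attached to distinct wells, and $n+1$ unmarked legs.

We drop all restrictions on the interior marks of the stays, which can only increase the sum. Summing over these marks restores the weight $e^{-P_0}$ on each stay. Once the stays and their initial times modulo $\beta$ are fixed, the duration of each leg is fixed modulo $\beta$. We integrate out the legs one at a time with Eqs. (15) and (16). This is allowed because those bounds hold whatever other paths are present.

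Only the stays remain. A stay reduced to a single mark has zero duration and contributes at most $\beta V_0L^2$. The others carry two end marks and are bounded jointly by Eq. (18). Altogether the stays contribute at most $S^n$, where

$$S=\beta V_0L^2\,(1+e^2\beta V_0\bar N).\tag{19}$$

Wells $i$ and $j$ are at least $d|i-j|$ apart. For subsets $Y$ of cell $i$ and $Y'$ of cell $j$, we obtain

$$\int_Y\!\int_{Y'}\gamma\le C_2L^4e^{-\kappa\,\mathrm{dist}(Y,Y')}+C_2^2L^4S\sum_{n\ge1}\sum_{i_1,\dots,i_n}e^{-\kappa\,\mathrm{dist}(Y,W_{i_1})-\kappa\,\mathrm{dist}(W_{i_n},Y')}\prod_{k=1}^{n-1}C_1S\,e^{-\kappa d|i_k-i_{k+1}|}.\tag{20}$$

Assume that $d\ge d_0$ and

$$e^{\kappa d/2}\ge64\,(1+C_1S).\tag{21}$$

Since $S\le CL^4$, this follows from the condition stated in (A). Set $q=e^{-\kappa d/2}\le1/2$. By the triangle inequality, we can extract a factor $q^{|i-j|}$ from each chain, using $q^r$ from every leg that joins labels at distance $r$.

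There are $8r$ labels at distance $r$ from a given one. What remains of each internal leg therefore sums to at most

$$C_1S\sum_{r\ge1}8rq^r\le32\,C_1Sq\le\tfrac12.$$

A cell is at least $(r-\frac12)d$ away from a well whose label differs by $r\ge1$. The first leg thus sums to at most $1+\sum_r8rq^{r-1}\le33$, and the last leg contributes at most one. The series in Eq. (20) is then bounded by $66\,C_2^2L^4S\,q^{|i-j|}$. In the first term, $\mathrm{dist}(Y,Y')$ is at least $d|i-j|$ for wells and $d(|i-j|-1)$ for cells. This proves (A).

To finish the proof of (B), take $\mu_b=(1-\varepsilon)\mu_c$. For small $g$ we have $\Delta\ge\varepsilon\mu_c/2$, $\kappa\ge\varepsilon\sqrt{\mu_c}/4$, $\mu_s\tau_1\le1$ and $d_0=2/\sqrt{\mu_s}$. Moreover $C_1\le C/g$ and $S\le CL^4/g$, where $C$ may now depend on $\varepsilon$. Equation (21) holds when $\kappa d\ge8\ln L+4\Lambda+C$. At fixed $d/L$, this condition and $d\ge d_0$ are both met for all $L\ge C'\Lambda/\sqrt{\mu_c}$, with $C'$ large enough.

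For (C), we use the positivity of the double commutator in a Gibbs state. For a smooth, real, normalised function $f$ supported in $\Omega$,

$$0\le\langle[a(f),[H,a^\dagger(f)]]\rangle=\int\big[|\nabla f|^2+(V-\mu)f^2\big]+\iint w(x-y)\big[f(x)^2\gamma(y,y)+f(x)f(y)\gamma(x,y)\big].$$

As $2\gamma(x,y)\le\gamma(x,x)+\gamma(y,y)$, the last integral is at most $2g\|f\|_\infty^2\langle N\rangle$. We take $f$ constant, except in a boundary layer of fixed width where it decreases to zero. As $\Omega$ grows, this yields

$$\mu\le\bar V+2g\,\frac{\langle N\rangle}{|\Omega|}+o(1)=\bar V+\mu_c\frac D\Lambda+o(1).$$

Equation (5) then implies Eq. (4) in large samples, which proves (C).

These results allow a comparison with the effective-mass scenario. Consider flat wells separated by flat barriers, so that $V_0-\bar V=(1-d/L)^2V_0$. With the accepted value $D_c(0)\simeq\Lambda$, Eq. (5) gives, as $g\to0$,

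$$\frac{D_c(V_0)}{D_c(0)}\ge1+\Big(1-\frac dL\Big)^2\frac{V_0}{\mu_c}-o(1).\tag{22}$$

For small $V_0/\mu_c$ this exceeds any quadratic law whose coefficient is independent of $g$ and $L$. In particular, it exceeds the mass formula of Ref. [5] whenever $V_0^*/V_0$ stays bounded. A mass renormalisation therefore misses the leading effect of such a lattice. Likewise, for $\mu=(1+s)\mu_c$, Eq. (4) shows that a depth close to $s\mu/(1+s)$ suffices, which is an arbitrarily small fraction of $\mu$ for small $s$. For a smooth lattice, $V_0$ can be taken just below the level of the passes between wells. Equation (4) applies in this form, but Eq. (5) shows an increase of $D_c$ only if the passes lie above $\bar V$.

For flat barriers we expect the threshold $V_c=\mu-\mu_c$ to be exact at leading order, since below it every region is locally superfluid [8]. We have not proved this converse. Nor do our bounds describe the coherence within a single well, the temporal coherence, or the spin structure of excitons.

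The experiment of Ref. [5] has $\tilde g\approx4$, outside the range of (B), so a numerical comparison is only an extrapolation. It reports $D\approx12$, $D_c\approx8$ and $\mu\approx0.8$ meV. We use $V_c=\mu-\mu_c$ with the actual critical point of the uniform gas, and assume narrow barriers that leave $\mu$ nearly unchanged. This gives 0.27 meV if $\mu\propto D$, and 0.16 meV with the mean-field form $\mu\propto D+D_c$. The measured threshold is about 0.2 meV. A measurement at variable density could separate the two scenarios: $V_c$ should open linearly in $D-D_c$, whereas the mass formula gives a square root.

To conclude, we have proved that a long-period lattice destroys the quasi-condensate of a repulsive two-dimensional Bose gas while its barriers are still below the chemical potential. This holds at any interaction strength and any filling, without a tight-binding or classical-field approximation. At weak coupling the critical depth is at most $\mu-\mu_c$ to leading order, and the critical phase-space density rises at least linearly with the depth.
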